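\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title[Derived limits with arbitrary coefficients]{Derived limits of the Marde\v{s}i\'c--Prasolov system with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if all higher derived limits of the Marde\v{s}i\'c--Prasolov system vanish with integer coefficients, then they vanish with coefficients in every abelian group. This answers a question of Bannister. It follows that additivity of strong homology on locally compact separable metric spaces is equivalent to additivity of derived limits for all countable sums of towers, and to a vanishing principle of Clausen and Scholze for condensed abelian groups.
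\end{abstract}

\maketitle

\section{introduction}

Let $H$ be an abelian group, and for $f\colon\omega\to\omega$ put $I_f=\{(k,m) : m\leq f(k)\}$. The groups $H^{(I_f)}$ of finitely supported functions, together with the restriction maps, form an inverse system $\A[H]$ indexed by $\omega^\omega$. The system $\A=\A[\Z]$ was introduced by Marde\v{s}i\'c and Prasolov~\cite{MP}, who showed that strong homology cannot be additive, even on closed subsets of Euclidean space, unless $\Lim^n\A=0$ for all $n\geq1$. The goal of this paper is to show that this one condition already forces $\Lim^n\A[H]=0$ for all $n\geq 1$ and all $H$.

Let us recall where the problem comes from. The continuum hypothesis implies $\Lim^1\A\neq0$~\cite{MP}, while the proper forcing axiom implies $\Lim^1\A=0$~\cite{DSV}. A model in which all higher limits of $\A$ vanish was constructed from a weakly compact cardinal by Bergfalk and Lambie-Hanson~\cite{BL}, and without large cardinals by Bergfalk, Hru\v{s}\'ak and Lambie-Hanson~\cite{BHL}. Meanwhile Clausen and Scholze were led, in condensed mathematics, to the formally stronger principle that $\Lim^n\A[H]=0$ for all $n\geq1$ and \emph{all} $H$; see~\cite{BL-condensed}. The stronger principle was verified in each of the two models separately, in~\cite{BBMT} and~\cite{Ban-cohen}. This prompted Bannister to ask whether it follows from the weaker one in ZFC~\cite[Question~4.4]{Ban}.

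The closest earlier result is also in~\cite{Ban}. There the vanishing is transferred from $\Z$ to finitely generated coefficients by means of free resolutions. Large coefficient groups have appeared to behave differently. For instance, when the dominating number $\mathfrak d$ is $\aleph_n$, Casarosa and Lambie-Hanson~\cite[Theorem~A]{CL} prove $\Lim^n\A[\Z^{(\omega_n)}]\neq0$ outright, but use weak diamond principles to obtain $\Lim^n\A\neq0$. Our main result shows that passing from $\Z$ to an arbitrary group costs at most one degree.

\begin{theorem}\label{thm-main}
Let $n\geq0$ and suppose that $\Lim^t\A=0$ for $1\leq t\leq n+1$. Then the following hold.
\begin{enumerate}
\item $\Lim^t\A[H]=0$ for every abelian group $H$ and $1\leq t\leq n$.
\item $\Lim^t\A[F]=0$ for every free abelian group $F$ and $1\leq t\leq n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Corollary~\ref{cor-all}, with $\kappa=\omega$.
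\end{proof}

The main point is that the group $H^\omega$ can be absorbed into the index set. Each term of $\A[H^\omega]$ is itself the limit of a copy of $\A[H]$, and the resulting doubly indexed system is, up to cofinality, $\A[H]$ once more. This takes us from countable groups to groups of cardinality $\cont=2^{\aleph_0}$, and no cocycle involves more coefficients than that.

As a consequence, several principles that have been studied separately turn out to be the same.

\begin{theorem}\label{thm-equivalences}
The following are equivalent.
\begin{enumerate}
\item $\Lim^n\A=0$ for all $n\geq1$.
\item $\Lim^n\A[H]=0$ for all $n\geq1$ and all abelian groups $H$.
\item Derived limits are additive, in every degree, for all countable sums of towers of abelian groups.
\item Let $M$ be any condensed abelian group obtained from $\Z$ by finitely many applications of the operations $N\mapsto\bigoplus_\omega N$ and $N\mapsto\prod_\omega N$. Then $\Ext^n(M,H)=0$ for all $n\geq1$ and all discrete abelian groups $H$.
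\item Strong homology is additive on the class of locally compact separable metric spaces.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (5) is Bannister's theorem~\cite[Theorem~1.2]{Ban}; what we add is that these conditions imply the other three. As observed in~\cite{Ban}, the implication from (1) to (2), together with the theorem of Casarosa and Lambie-Hanson quoted above, shows that (1) requires $\cont\geq\aleph_{\omega+1}$.

We work throughout with the wider systems $\A_\kappa$, indexed by $\omega^\kappa$, and all results are theorems of ZFC. For arbitrary $\kappa$ we reach all coefficient groups of cardinality at most $\cont$, and we reach all groups when $2^\kappa=\cont$. We do not know whether the restriction can be removed when $2^\kappa>\cont$.

Section~\ref{sec-prelim} collects the facts on derived limits that we need. Section~\ref{sec-powers} treats countable powers of the coefficient group, and Section~\ref{sec-coefficients} proves Theorem~\ref{thm-main}. The applications to towers and to condensed groups, and the proof of Theorem~\ref{thm-equivalences}, are in Sections~\ref{sec-towers} and~\ref{sec-condensed}.

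\section{preliminaries}\label{sec-prelim}

All groups are abelian, and $\kappa$ denotes a fixed infinite cardinal. For a set $I$ we write $H^I$ for the group of all functions $I\to H$, and $H^{(I)}$ for the subgroup of finitely supported ones. Sets of the form $\omega^K$ are ordered pointwise.

\subsection{Derived limits}
Let $\B$ be an inverse system of groups over a directed set $P$. Its derived limits $\Lim^n\B=\Lim^n_P\B$ are the cohomology groups of the Roos complex, whose term in degree $n$ is $\prod_{p_0\leq\cdots\leq p_n}B_{p_0}$. We refer to~\cite{Jensen,Mardesic} for the general theory. We will use the following form of Mitchell's cofinality theorem.

\begin{lemma}[\cite{Mardesic}, Theorem~14.9]\label{lem-cofinal}
Let $u\colon P\to Q$ be an order preserving map of directed sets with cofinal image, and let $\B$ be an inverse system over $Q$. Then the canonical map $\Lim^n_Q\B\to\Lim^n_P u^*\B$ is an isomorphism for every $n\geq 0$.
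\end{lemma}

We also need a standard fact about iterated limits.

\begin{lemma}\label{lem-edge}
Let $\B$ be an inverse system over a product $P\times Q$ of directed sets, and let $n\geq1$. Suppose that $\Lim^t_Q\B_{p,\bullet}=0$ for all $p\in P$ and $1\leq t<n$. Then $\Lim^n_P(\Lim_Q\B)$ embeds in $\Lim^n_{P\times Q}\B$.
\end{lemma}

\begin{proof}
The functor $\Lim_Q$, from systems over $P\times Q$ to systems over $P$, is right adjoint to the exact pullback functor. So it preserves injectives. The exact functor $\B\mapsto\B_{p,\bullet}$ also has an exact left adjoint, which places a given system at each $p'\leq p$ and zero elsewhere. So it too preserves injectives, and the derived functors of $\Lim_Q$ may be computed at each $p$ separately. We obtain a Grothendieck spectral sequence
\[
E_2^{s,t}=\Lim^s_P\Lim^t_Q\B\ \Longrightarrow\ \Lim^{s+t}_{P\times Q}\B .
\]
The differentials arriving at position $(n,0)$ start at the positions $(n-r,r-1)$ with $2\leq r\leq n$, where the terms are zero by hypothesis. Hence $E_2^{n,0}=E_\infty^{n,0}$, and this is a subgroup of $\Lim^n_{P\times Q}\B$.
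\end{proof}

\subsection{The systems $\A_K[H]$}
It is convenient to let the coefficient group vary from point to point.

\begin{definition}
Let $K$ be a set. A \textbf{coefficient family} on $K$ is a family of groups $H=(H_x)_{x\in K\times\omega}$. For $f\in\omega^K$ set
\[
I_f=\{(\xi,m)\in K\times\omega : m\leq f(\xi)\},\qquad
\A_K[H]_f=\bigoplus_{x\in I_f}H_x .
\]
With the projections as transition maps this is an inverse system $\A_K[H]$ over $\omega^K$. A single group is regarded as a constant family, and $\A_K=\A_K[\Z]$.
\end{definition}

So the system $\A[H]$ of the introduction is $\A_\omega[H]$. Exact sequences and direct summands of families are understood pointwise. The next computation goes back to~\cite{MP}.

\begin{lemma}\label{lem-limit}
For every coefficient family $H$ on $K$ we have, naturally in $H$,
\[
\Lim\A_K[H]=\bigoplus_{\xi\in K}\prod_{m\in\omega}H_{\xi,m}.
\]
Consequently an exact sequence $0\to H'\to H\to H''\to0$ of families induces an exact sequence
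\[
0\to\Lim^1\A_K[H']\to\Lim^1\A_K[H]\to\Lim^1\A_K[H'']\to\Lim^2\A_K[H']\to\cdots .
\]
\end{lemma}

\begin{proof}
An element of the limit is an element $\varphi\in\prod_xH_x$ whose support meets every $I_f$ in a finite set. This certainly holds if the support lies in finitely many columns $\{\xi\}\times\omega$. If the support meets infinitely many columns, choose a point of it in each of these columns; some $I_f$ contains all the chosen points. This proves the formula. The formula shows that $H\mapsto\Lim\A_K[H]$ is exact, so the first connecting map in the long exact sequence of derived limits is zero.
\end{proof}

\section{Countable powers of the coefficient group}\label{sec-powers}

In this section $H$ is a single group. Our goal is the following theorem, on which the rest of the paper depends.

\begin{theorem}\label{thm-power}
Let $n\geq1$ and suppose that $\Lim^t\A_\kappa[H]=0$ for $1\leq t<n$. Then $\Lim^n\A_\kappa[H^\omega]$ embeds in $\Lim^n\A_\kappa[H]$.
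\end{theorem}

We prove it by computing the derived limits of one system in two ways. Let $P=\omega^\kappa$ and $Q=\omega^{\kappa\times\omega}$. For $(f,g)\in P\times Q$ put
\[
J_{f,g}=\{(\xi,m,j)\in\kappa\times\omega\times\omega : m\leq f(\xi)\text{ and }j\leq g(\xi,m)\}.
\]
These sets increase with $(f,g)$. So the groups $B_{f,g}=H^{(J_{f,g})}$, with the restriction maps, form an inverse system $\B$ over $P\times Q$.

\begin{lemma}\label{lem-total}
For every $t\geq0$ we have $\Lim^t_{P\times Q}\B\cong\Lim^t\A_\kappa[H]$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of all $J\subseteq\kappa\times\omega\times\omega$ such that each section
\[
J_\xi=\{(m,j) : (\xi,m,j)\in J\}
\]
is finite. It is directed by inclusion. Let $\mathbf C$ be the inverse system $J\mapsto H^{(J)}$ over $\mathcal J$.

Each $J_{f,g}$ belongs to $\mathcal J$. Conversely, given $J\in\mathcal J$, choose $f(\xi)$ with $J_\xi\subseteq[0,f(\xi)]^2$ and set $g(\xi,m)=f(\xi)$. Then $J\subseteq J_{f,g}$. Thus $(f,g)\mapsto J_{f,g}$ has cofinal image in $\mathcal J$, and $\B$ is the pullback of $\mathbf C$ along this map.

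Now fix a bijection $b\colon\omega\to\omega\times\omega$. The order preserving map
\[
\omega^\kappa\to\mathcal J,\qquad h\mapsto\{(\xi,b(i)) : \xi<\kappa,\ i\leq h(\xi)\},
\]
also has cofinal image, and the pullback of $\mathbf C$ along it is isomorphic to $\A_\kappa[H]$. By Lemma~\ref{lem-cofinal}, both groups in the statement are isomorphic to $\Lim^t\mathbf C$.
\end{proof}

\begin{lemma}\label{lem-partial}
For every $f\in P$ and $t\geq0$ we have $\Lim^t_Q\B_{f,\bullet}\cong\Lim^t\A_\kappa[H]$. Moreover, $\Lim_Q\B\cong\A_\kappa[H^\omega]$ as inverse systems over $P$.
\end{lemma}

\begin{proof}
Fix $f$ and put $K=I_f$. Then $J_{f,g}=\{(x,j)\in K\times\omega : j\leq g(x)\}$. So $\B_{f,\bullet}$ is the pullback of $\A_K[H]$ along the restriction map $Q\to\omega^K$, which is order preserving and onto. Since $\kappa\times\{0\}\subseteq K\subseteq\kappa\times\omega$, we have $|K|=\kappa$. The first statement now follows from Lemma~\ref{lem-cofinal}.

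For $t=0$, Lemma~\ref{lem-limit} identifies $\Lim_Q\B_{f,\bullet}$ with the group of functions $I_f\times\omega\to H$ that vanish on $\{x\}\times\omega$ for all but finitely many $x\in I_f$. This group is $(H^\omega)^{(I_f)}=\A_\kappa[H^\omega]_f$. For $f\leq f'$, the map induced on the limits is restriction from $I_{f'}\times\omega$ to $I_f\times\omega$. This is the transition map of $\A_\kappa[H^\omega]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-power}]
By hypothesis and Lemma~\ref{lem-partial}, we have $\Lim^t_Q\B_{f,\bullet}=0$ for all $f\in P$ and $1\leq t<n$. So Lemmas~\ref{lem-partial}, \ref{lem-edge} and~\ref{lem-total} give
\[
\Lim^n\A_\kappa[H^\omega]\cong\Lim^n_P(\Lim_Q\B)\hookrightarrow\Lim^n_{P\times Q}\B\cong\Lim^n\A_\kappa[H].\qedhere
\]
\end{proof}

\section{Arbitrary coefficients}\label{sec-coefficients}

We now pass from $\Z$ to other groups by way of the divisible groups. The following terminology keeps track of the degrees.

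\begin{definition}
A coefficient family $H$ on $\kappa$, or a single group $H$, will be called \textbf{$\boldsymbol n$-acyclic} if $\Lim^t\A_\kappa[H]=0$ for $1\leq t\leq n$. In particular every family is $0$-acyclic.
\end{definition}

\begin{lemma}\label{lem-closure}
Let $n\geq0$.
\begin{enumerate}
\item A direct summand of an $n$-acyclic family is $n$-acyclic.
\item If a group $H$ is $n$-acyclic, then so is $H^\omega$.
\end{enumerate}
For an exact sequence $0\to H'\to H\to H''\to0$ of families we also have:
\begin{enumerate}
\item[(3)] If $H'$ is $(n+1)$-acyclic and $H$ is $n$-acyclic, then $H''$ is $n$-acyclic.
\item[(4)] If $H$ is $(n+1)$-acyclic and $H''$ is $n$-acyclic, then $H'$ is $(n+1)$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the functors $\Lim^t\A_\kappa[-]$ are additive. For (2), apply Theorem~\ref{thm-power} in each of the degrees $1,\dots,n$. Parts (3) and (4) follow from the exact sequence of Lemma~\ref{lem-limit}; the case $t=1$ of (4) uses that this sequence begins with a monomorphism.
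\end{proof}

\begin{lemma}\label{lem-divisible}
Every divisible group of cardinality at most $\cont$ is isomorphic to a direct summand of $D=(\Q/\Z)^\omega$.
\end{lemma}

\begin{proof}
The group $D$ is divisible and has cardinality $\cont$. For each prime $p$, its $p$-socle is $(\Z/p)^\omega$, which has dimension $\cont$. The element $(1/i!)_{i\in\omega}$ of $D$ has infinite order, so $D\cong D^\omega$ contains a copy of $\Z^\omega$ and has torsion-free rank $\cont$. By the structure theorem for divisible groups~\cite{Fuchs},
\[
D\cong\Q^{(\cont)}\oplus\bigoplus_p\Z(p^\infty)^{(\cont)} .
\]
The same theorem writes any divisible group of cardinality at most $\cont$ as a sum of at most $\cont$ copies of $\Q$ and of each $\Z(p^\infty)$.
\end{proof}

\begin{theorem}\label{thm-continuum}
Let $n\geq0$ and suppose that $\Z$ is $(n+1)$-acyclic. Then the following hold.
\begin{enumerate}
\item Every coefficient family $H$ with $|H_x|\leq\cont$ for all $x$ is $n$-acyclic.
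\item Every subgroup of $\Z^\omega$ is $(n+1)$-acyclic. In particular, so is every free group of rank at most $\cont$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-closure}(2), the group $\Z^\omega$ is $(n+1)$-acyclic. Consider the free resolution
\[
0\to\Z^{(\omega)}\to\Z^{(\omega)}\to\Q\to0,
\]
whose maps are $e_i\mapsto e_i-(i+1)e_{i+1}$ and $e_i\mapsto1/i!$. Since $\Hom(\Q,\Z)=0$, applying $\Hom(-,\Z)$ gives an exact sequence
\[
0\to\Z^\omega\to\Z^\omega\to\Ext^1_\Z(\Q,\Z)\to0 .
\]
So $\Ext^1_\Z(\Q,\Z)$ is $n$-acyclic by Lemma~\ref{lem-closure}(3). This group is a nonzero rational vector space~\cite{Fuchs}, and hence its direct summand $\Q$ is $n$-acyclic. Applying Lemma~\ref{lem-closure}(3) to $0\to\Z\to\Q\to\Q/\Z\to0$, we see that $\Q/\Z$ is $n$-acyclic. A second use of Lemma~\ref{lem-closure}(2) now shows that $D=(\Q/\Z)^\omega$ is $n$-acyclic. By Lemma~\ref{lem-divisible}, any family of divisible groups of cardinality at most $\cont$ is a direct summand of the constant family $D$. So every such family is $n$-acyclic.

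To prove (1) we may assume $n\geq1$. Embed each $H_x$ in a divisible group $E_x$ of cardinality at most $\cont$. In the exact sequence of families
\[
0\to H\to E\to E/H\to0,
\]
both $E$ and $E/H$ consist of divisible groups of cardinality at most $\cont$, so both are $n$-acyclic. By Lemma~\ref{lem-closure}(4), with $n-1$ in place of $n$, the family $H$ is $n$-acyclic.

To prove (2), let $S\subseteq\Z^\omega$. Then $\Z^\omega$ is $(n+1)$-acyclic and $\Z^\omega/S$ is $n$-acyclic by (1). So $S$ is $(n+1)$-acyclic by Lemma~\ref{lem-closure}(4). Finally, $\Z^\omega$ is torsion-free of cardinality $\cont$, so it contains a free group of rank $\cont$.
\end{proof}

When the index set has cardinality $\cont$, the bound on the coefficients disappears.

\begin{corollary}\label{cor-all}
Suppose that $2^\kappa=\cont$, for example that $\kappa=\omega$. If $\Z$ is $(n+1)$-acyclic, then every coefficient family is $n$-acyclic and every free group is $(n+1)$-acyclic.
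\end{corollary}

\begin{proof}
Let $H$ be a family and let $z$ be a cocycle of degree $t$, with $1\leq t\leq n$, in the Roos complex of $\A_\kappa[H]$. It has $|\omega^\kappa|=\cont$ components, and each component has finitely many nonzero coordinates. Let $H'_x\subseteq H_x$ be the subgroup generated by the $x$-coordinates of the components of $z$. Then $|H'_x|\leq\cont$, and $z$ is a cocycle of the subsystem $\A_\kappa[H']$. By Theorem~\ref{thm-continuum}(1) it is a coboundary there, and hence also in $\A_\kappa[H]$.

If $H$ is a single free group and $1\leq t\leq n+1$, let $H'$ instead be the subgroup generated by all coordinates of all components of $z$. It is free of rank at most $\cont$, and we conclude in the same way from Theorem~\ref{thm-continuum}(2).
\end{proof}

\begin{remark}
The shift by one degree is already present for finite coefficients. If $n\geq1$ and $\Lim^n\A_\kappa=0$, then the sequence $0\to\Z\to\Z\to\Z/p\to0$ identifies $\Lim^n\A_\kappa[\Z/p]$ with the kernel of multiplication by $p$ on $\Lim^{n+1}\A_\kappa$.
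\end{remark}

\section{Additivity for sums of towers}\label{sec-towers}

By a \emph{tower} we mean an inverse system of groups indexed by $\omega$. Suppose we are given towers $\G_\xi=(G_{\xi,m})_{m\in\omega}$ for $\xi<\kappa$. Their \textbf{sum} is the inverse system $\G$ over $\omega^\kappa$ with
\[
G_f=\bigoplus_{\xi<\kappa}G_{\xi,f(\xi)} .
\]
These are the $\Omega_\kappa$ systems of~\cite{Ban-cohen,Ban}. The pullback of $\G_\xi$ along $f\mapsto f(\xi)$ is a direct summand of $\G$. So Lemma~\ref{lem-cofinal} gives a canonical map
\[
\bigoplus_{\xi<\kappa}\Lim^t\G_\xi\longrightarrow\Lim^t\G ,
\]
and we say that $\Lim^t$ is \textbf{additive} for $\G$ if this map is an isomorphism.

Bannister~\cite[Theorem~3.1]{Ban} proved the next theorem for towers of finitely generated groups. We use his reduction to systems of the form $\A_\kappa[H]$, and we keep both his hypothesis and his range of degrees.

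\begin{theorem}\label{thm-towers}
Suppose that $\Lim^t\A_\kappa=0$ for $1\leq t\leq n+1$, and let $\G$ be a sum of $\kappa$ towers. Assume either that $2^\kappa=\cont$, or that $|G_{\xi,m}|\leq\cont$ for all $\xi$ and $m$. Then $\Lim^t$ is additive for $\G$ whenever $0\leq t\leq n$.
\end{theorem}

\begin{proof}
Write $\pi_{i,m}\colon G_{\xi,m}\to G_{\xi,i}$ for the transition maps. For each $\xi$ and $m$ there is an exact sequence
\[
0\to G_{\xi,m}\to\bigoplus_{i\leq m}G_{\xi,i}\to\bigoplus_{i<m}G_{\xi,i}\to0,
\]
with maps $x\mapsto(\pi_{i,m}x)_{i\leq m}$ and $(x_i)_{i\leq m}\mapsto(x_i-\pi_{i,i+1}x_{i+1})_{i<m}$. As $m$ varies these form an exact sequence of towers, where the second and third towers have projections as their transition maps. Define coefficient families by $U_{\xi,m}=G_{\xi,m}$, and by $V_{\xi,0}=0$ and $V_{\xi,m+1}=G_{\xi,m}$. Summing over $\xi$, we get an exact sequence
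\[
0\to\G\to\A_\kappa[U]\to\A_\kappa[V]\to0 .
\]
Both $U$ and $V$ are $n$-acyclic, by Theorem~\ref{thm-continuum} or Corollary~\ref{cor-all}.

By Lemma~\ref{lem-limit}, the map $\Lim\A_\kappa[U]\to\Lim\A_\kappa[V]$ is the direct sum of the maps
\[
\delta_\xi\colon\prod_iG_{\xi,i}\to\prod_iG_{\xi,i},\qquad(x_i)\mapsto(x_i-\pi_{i,i+1}x_{i+1}).
\]
The kernel and cokernel of $\delta_\xi$ are $\Lim\G_\xi$ and $\Lim^1\G_\xi$. So the long exact sequence gives $\Lim\G\cong\bigoplus_\xi\Lim\G_\xi$ and, if $n\geq1$, also $\Lim^1\G\cong\bigoplus_\xi\Lim^1\G_\xi$. These isomorphisms are the canonical maps, by naturality of the long exact sequence with respect to the inclusion of the $\xi$-th summand.

For $2\leq t\leq n$, the group $\Lim^t\G$ lies between $\Lim^{t-1}\A_\kappa[V]=0$ and $\Lim^t\A_\kappa[U]=0$ in the long exact sequence, so it is zero. So is each $\Lim^t\G_\xi$, since $\G_\xi$ is a tower.
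\end{proof}

\section{Condensed abelian groups}\label{sec-condensed}

In this section $\Hom$ and $\Ext$ are taken in the category of condensed abelian groups. We use the following facts from~\cite[Theorems~2.2 and~5.8]{Scholze}. The category has enough projectives, its filtered colimits are exact, and products distribute over filtered colimits (axiom AB6). For any set $J$, the product $\Z^J$ is a compact projective solid group, and $\Ext$ between solid groups may be computed in either category. For a discrete group $H$ this gives
\[
\Hom(\Z^J,H)=H^{(J)},\qquad \Ext^t(\Z^J,H)=0\quad(t\geq1).
\]

Define $M_0=\prod_\omega\Z$ and $M_{r+1}=\prod_\omega\bigoplus_\omega M_r$. Note that each $M_r$ is a countable power, so $M_r^I\cong M_r$ for every countably infinite set $I$.

\begin{lemma}\label{lem-hom}
For every set $I$ and discrete group $H$, the canonical map
\[
\Hom(M_r,H)^{(I)}\to\Hom(M_r^I,H)
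\]
is an isomorphism.
\end{lemma}

\begin{proof}
For an ideal $\mathcal J$ of subsets of a set $X$, containing the finite sets and possibly $X$ itself, put $\Z^{\mathcal J}=\colim_{J\in\mathcal J}\Z^J$. Then $\Hom(\Z^{\mathcal J},H)$ is the group of functions $X\to H$ whose support meets each member of $\mathcal J$ in a finite set. By AB6 we have $(\Z^{\mathcal J})^I=\Z^{\mathcal J'}$, where $\mathcal J'$ consists of the subsets of $I\times X$ all of whose sections lie in $\mathcal J$. The sum $\bigoplus_I\Z^{\mathcal J}$ corresponds to the smaller ideal in which almost all sections are also required to be empty. By induction, each $M_r$ is of the form $\Z^{\mathcal J}$.

Now let $\varphi\colon I\times X\to H$ be an element of $\Hom(\Z^{\mathcal J'},H)$. Any set with at most one point in each $\{i\}\times X$ belongs to $\mathcal J'$. So $\varphi$ vanishes on all but finitely many of the sets $\{i\}\times X$, and on each of the others it defines an element of $\Hom(\Z^{\mathcal J},H)$. This proves surjectivity, and injectivity is clear.
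\end{proof}

The identification of $\Ext^n(\prod_\omega\bigoplus_\omega\Z,H)$ with $\Lim^n\A[H]$ is due to Clausen and Scholze; see~\cite{BL-condensed}. We iterate it below. Each step enlarges the coefficient group, so we use Theorem~\ref{thm-main} even for $H=\Z$.

\begin{theorem}\label{thm-condensed}
Suppose that $\Lim^n\A=0$ for all $n\geq1$. Then $\Ext^n(M_r,H)=0$ for all $r\geq0$, all $n\geq1$ and all discrete groups $H$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ having been recalled above. By AB6,
\[
M_{r+1}=\prod_{k\in\omega}\colim_{m\in\omega}M_r^{[0,m]}=\colim_{f\in\omega^\omega}M_r^{I_f}.
\]
Since filtered colimits are exact, the bar resolution of this colimit gives a spectral sequence
\[
\Lim^s_f\Ext^t(M_r^{I_f},H)\ \Longrightarrow\ \Ext^{s+t}(M_{r+1},H).
\]
We have $M_r^{I_f}\cong M_r$, so the terms with $t\geq1$ vanish by the induction hypothesis. By Lemma~\ref{lem-hom}, the inverse system $f\mapsto\Hom(M_r^{I_f},H)$ is $\A[H']$, where $H'$ is the abelian group $\Hom(M_r,H)$. Hence $\Ext^n(M_{r+1},H)\cong\Lim^n\A[H']$. For $n\geq1$ this is zero by Theorem~\ref{thm-main}.
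\end{proof}

We can now assemble the equivalences stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm-equivalences}]
Condition (1) implies (2) by Theorem~\ref{thm-main}, and it implies (3) by Theorem~\ref{thm-towers} with $\kappa=\omega$. If $N$ is a direct summand of $M_r$, then both $\bigoplus_\omega N$ and $\prod_\omega N$ are direct summands of $M_{r+1}$. So every group $M$ as in (4) is a direct summand of some $M_r$, and (1) implies (4) by Theorem~\ref{thm-condensed}.

Conversely, (1) is a special case of (2). It follows from (3) because $\A$ is the sum of countably many copies of the tower $(\Z^{m+1})_m$, which has surjective transition maps and hence no higher limits. It follows from (4) because the spectral sequence above, applied to $\prod_\omega\bigoplus_\omega\Z=\colim_f\Z^{I_f}$, gives $\Ext^n(\prod_\omega\bigoplus_\omega\Z,\Z)\cong\Lim^n\A$. Finally, (1) and (5) are equivalent by~\cite[Theorem~1.2]{Ban}.
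\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban-cohen}
N.~Bannister, \emph{Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

\bibitem{Ban}
N.~Bannister, \emph{All you need is $\mathbf A_\kappa$}, arXiv:2506.14185.

\bibitem{BBMT}
N.~Bannister, J.~Bergfalk, J.~T.~Moore and S.~Todorcevic, \emph{A descriptive approach to higher derived limits}, arXiv:2203.00165.

\bibitem{BHL}
J.~Bergfalk, M.~Hru\v{s}\'ak and C.~Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits without large cardinals}, arXiv:2102.06699.

\bibitem{BL}
J.~Bergfalk and C.~Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits}, arXiv:1907.11744.

\bibitem{BL-condensed}
J.~Bergfalk and C.~Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, arXiv:2412.19605.

\bibitem{CL}
M.~Casarosa and C.~Lambie-Hanson, \emph{Simultaneously nonvanishing higher derived limits}, arXiv:2411.15856.

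\bibitem{DSV}
A.~Dow, P.~Simon and J.~E.~Vaughan, \emph{Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. \textbf{106} (1989), 821--828.

\bibitem{Fuchs}
L.~Fuchs, \emph{Infinite abelian groups, Vol.~I}, Academic Press, 1970.

\bibitem{Jensen}
C.~U.~Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Mathematics, vol.~254, Springer, 1972.

\bibitem{Mardesic}
S.~Marde\v{s}i\'c, \emph{Strong shape and homology}, Springer Monographs in Mathematics, Springer, 2000.

\bibitem{MP}
S.~Marde\v{s}i\'c and A.~V.~Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988), 725--744.

\bibitem{Scholze}
P.~Scholze, \emph{Lectures on condensed mathematics}, arXiv:2605.03658.

\end{thebibliography}

\end{document}
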